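\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amssymb,amsmath,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{point}[thm]{}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}

\begin{document}
\title[Products of Brauer--Severi surfaces]{Piecewise Isomorphisms between Products of Brauer--Severi Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hogadi proved that two products of $r$ Brauer--Severi surfaces (or of $r$ conics) are birational, and have the same class in the Grothendieck ring, if their factors generate the same subgroup of the Brauer group. We give a short proof of his theorem, including the converses and the version over a noetherian base. The point is that inverting the nonzero homogeneous coordinates is a piecewise isomorphism from a Brauer--Severi variety to its opposite. It follows that the two products are piecewise isomorphic, which gives both conclusions at once.
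\end{abstract}

\maketitle

\section{Introduction}

\begin{point}[Notation]
Throughout, $S$ is a noetherian scheme and products are taken over $S$. We use the same letter for a Brauer--Severi scheme and for its class in the Brauer group $\Br(S)$, which is written additively. The Grothendieck ring $M(S)$ is generated by the classes $[X]=[X_{\rm red}]$ of finite type $S$-schemes, subject to $[X]=[U]+[X\setminus U]$ for $U\subset X$ open. Locally closed subsets carry their reduced structure.

Two finite type $S$-schemes $X,Y$ are \emph{birational} if they have $S$-isomorphic dense open subschemes. They are \emph{piecewise isomorphic}, written $X\approx_S Y$, if there are finite partitions $X=\bigsqcup X_a$ and $Y=\bigsqcup Y_a$ into locally closed subsets with $X_a\cong Y_a$ over $S$ for all $a$.
\end{point}

\noindent We prove the following theorem. Apart from condition (iv), it is due to Hogadi \cite[Theorem 1.2]{hogadi}.

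\begin{thm}\label{main}
Let $P_1,\dots,P_r$ and $Q_1,\dots,Q_r$ be Brauer--Severi schemes over $S$, either all surfaces or all conics. Put $X=\prod P_i$ and $Y=\prod Q_i$. The conditions
\begin{enumerate}
\item[(i)] $\langle P_1,\dots,P_r\rangle=\langle Q_1,\dots,Q_r\rangle$ in $\Br(S)$,
\item[(ii)] $[X]=[Y]$ in $M(S)$,
\item[(iii)] $X$ and $Y$ are birational,
\item[(iv)] $X\approx_S Y$
\end{enumerate}
always satisfy $(i)\Rightarrow(iv)\Rightarrow(ii)$. For reduced $S$ we have $(iv)\Rightarrow(iii)$. For regular connected $S$ we have $(iii)\Rightarrow(i)$, and also $(ii)\Rightarrow(i)$ if the function field of $S$ has characteristic zero.
\end{thm}

Koll\'ar \cite{conics} had earlier treated conics over number fields and over function fields of complex surfaces. Hogadi's proof starts from Roquette's theorem \cite{roquette} that the Cremona map descends to a birational map from a Brauer--Severi surface to its opposite. He resolves this map by blowing up, and compares the residue fields of the two centres. An induction on $r$, with a separate projective bundle argument for linearly dependent classes, then gives (ii). A second induction gives (iii).

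Here the Cremona map is extended instead of resolved. On the open torus of $\P^2$ it is the inversion, and inverting on \emph{every} torus orbit gives a piecewise automorphism of $\P^2$. The computation that descends it is the same on all the orbits (\ref{cremona}). So no blow-up is needed, Roquette's theorem is reproved rather than quoted, and one exchange argument gives (ii) and (iii) together, whether or not the classes are independent.

Several ideas are borrowed. That inversion on the open torus inverts the Brauer class is Skorobogatov's proof of Roquette's theorem for surfaces, recorded in \cite[\S1]{weinstein}. Exchanging one factor while using the product of the others as a base comes from \cite{hogadi}. The short argument for the converses is that of \cite{conics,hogadi}, and rests on the same general theorems (\ref{inputs}). The use of all the orbits, and the stronger conclusion (iv), appear to be new.\\

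\noindent The birational part of (\ref{main}) is a case of the following conjecture, made by Amitsur for a single factor.

\begin{conj}[\cite{amitsur}, {\cite[Conjecture 4]{kollar}}]
Over a field, two products of Brauer--Severi varieties are birational if they have the same dimension and their factors generate the same subgroup of the Brauer group.
\end{conj}

\noindent See \cite{kollar} for known cases. None of them is used below.

\begin{rem}
Conditions (ii)--(iv) can be checked on the connected components of $S$. Hence (\ref{main}) applies to every regular $S$, provided (i) is read on each component. The converses in \cite{hogadi}, stated without connectedness, have to be read in this way. Indeed, let $B$ be a nonsplit conic or Brauer--Severi surface over a field $k$, and let $E$ be the split one. Over $S=\Spec k\sqcup\Spec k$ take
$$P_1=B\sqcup E,\quad P_2=E\sqcup B,\qquad Q_1=B\sqcup B,\quad Q_2=E\sqcup E.$$
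Then $X\cong Y$, but $\langle Q_1,Q_2\rangle$ is cyclic and $\langle P_1,P_2\rangle$ is not.
\end{rem}

\begin{rem}
The proof applies without change to Brauer--Severi schemes of any one relative dimension, if their classes are all killed by $2$ or all killed by $3$.
\end{rem}

\section{Preliminaries on Piecewise Isomorphisms}

\begin{point}[Formal properties]\label{formal}
Passing to common refinements shows that $\approx_S$ is an equivalence relation. If $T$ is of finite type over $S$, then $X\approx_TY$ implies $X\approx_SY$. Finally, $X\approx_SY$ implies $[X]=[Y]$, because $[X]=\sum[X_a]$ for every finite partition into locally closed subsets. (If $X\ne\emptyset$, some piece contains a nonempty open subset of $X$. Remove this open subset and use noetherian induction.)
\end{point}

\noindent The next lemma is the standard spreading out argument.

\begin{lem}\label{fibres}
Let $X,Y$ be of finite type over a noetherian scheme $T$. If $X_t\approx_{k(t)}Y_t$ for every point $t\in T$, then $X\approx_TY$.
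\end{lem}

\begin{proof}
By noetherian induction it suffices to prove the conclusion over some nonempty open subset of $T$. We may therefore shrink $T$ and, since all pieces are reduced, assume it integral, with generic point $\eta$. The given pieces of $X_\eta$ and $Y_\eta$ are the generic fibres of locally closed subsets $X_a\subset X$ and $Y_a\subset Y$. The points of $X$ that do not lie in exactly one $X_a$ form a constructible set. Its image in $T$ is constructible and misses $\eta$, so after shrinking $T$ the $X_a$ partition $X$. Likewise for $Y$. After shrinking again, the isomorphisms $(X_a)_\eta\cong(Y_a)_\eta$ extend to $T$-isomorphisms $X_a\cong Y_a$, as these schemes are of finite presentation over $T$.
\end{proof}

\section{The Piecewise Cremona Map}

\begin{point}[Brauer--Severi varieties]\label{basics}
We use the following basic facts \cite[Chapters 2, 4, 5]{gs}. A Brauer--Severi variety $P$ of dimension $n-1$ over a field $K$ corresponds to a central simple algebra $A$ of degree $n$. It is determined up to isomorphism by $n$ and its Brauer class. This class is killed by $n$, and is zero if $P(K)\neq\emptyset$ or if $K$ is finite.

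Let $L/K$ be finite Galois with group $G$, and suppose given an isomorphism $A\otimes_KL\cong M_n(L)$. Then $\sigma\in G$ acts on $M_n(L)$ by $m\mapsto g_\sigma\sigma(m)g_\sigma^{-1}$, where $g_\sigma\in GL_n(L)$ and
\begin{equation}\label{cocycle}
g_\sigma\,\sigma(g_\tau)=c_{\sigma,\tau}\,g_{\sigma\tau},\qquad c_{\sigma,\tau}\in L^\times .
\end{equation}
Any family of invertible matrices satisfying a relation (\ref{cocycle}) defines an action $x\mapsto g_\sigma\sigma(x)$ of $G$ on $\P^{n-1}_L$. The quotient is a Brauer--Severi variety whose class is given by the $2$-cocycle $c$. For the family coming from $A$, the quotient is $P$.
\end{point}

\begin{point}[Inverting the nonzero entries]\label{plus}
For a vector or matrix $x$ over $L$, let $x^+$ be obtained by inverting the nonzero entries and leaving the zeros alone. Let $g$ be a monomial matrix, that is, one with exactly one nonzero entry in each row and column. Each entry of $gx$ is then a single product, so
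\begin{equation}\label{mult}
(gx)^+=g^+x^+ .
\end{equation}
For $1\le d\le n$, let $Z_d\subset\P^{n-1}_L$ be the locally closed subset where exactly $d$ coordinates are nonzero. The $Z_d$ partition $\P^{n-1}_L$ and are preserved by monomial matrices. The scheme $Z_d$ is a disjoint union of tori $\G_m^d/\G_m$, one for each choice of $d$ coordinates, and $x\mapsto x^+$ is the inversion on each of them. Thus $x\mapsto x^+$ is an automorphism of the scheme $Z_d$, defined over the prime field.
\end{point}

\begin{thm}\label{cremona}
Let $P,Q$ be Brauer--Severi varieties of the same dimension over a field $K$. If $Q=\pm P$ in $\Br(K)$, then $P\approx_KQ$.
\end{thm}

\begin{proof}
If the classes are equal then $P\cong Q$. So we may assume that $Q=-P$ and that $K$ is infinite. Let $A$ be the algebra of $P$. The discriminant of the reduced characteristic polynomial is a nonzero polynomial function on $A$, so some $a\in A$ has $n$ distinct eigenvalues. In (\ref{basics}), choose $L$ and the isomorphism $A\otimes_KL\cong M_n(L)$ so that $a$ becomes diagonal. Since $a$ is $G$-invariant, $ag_\sigma=g_\sigma\sigma(a)$. The columns of $g_\sigma$ are therefore eigenvectors of $a$, and so $g_\sigma$ is monomial.

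Applying (\ref{mult}) to (\ref{cocycle}) gives
$$g_\sigma^+\,\sigma(g_\tau^+)=c_{\sigma,\tau}^{-1}\,g_{\sigma\tau}^+ .$$
Hence the quotient of $\P^{n-1}_L$ by the action $x\mapsto g_\sigma^+\sigma(x)$ has class $-P$, and so is isomorphic to $Q$. The actions defining $P$ and $Q$ both preserve each $Z_d$. By (\ref{mult}) again, the automorphism $x\mapsto x^+$ of $Z_d$ intertwines them:
$$\bigl(g_\sigma\,\sigma(x)\bigr)^+=g_\sigma^+\,\sigma(x^+).$$
By Galois descent, the $Z_d$ descend to partitions of $P$ and of $Q$ into locally closed subsets, and $x\mapsto x^+$ descends to isomorphisms between corresponding pieces.
\end{proof}

\section{Proof of the main theorem}

\begin{point}[Results used for the converses]\label{inputs}
The following general theorems are needed only for the two implications ending in (i).
\begin{enumerate}
\item[(a)] If $S$ is regular and integral with function field $K$, then $\Br(S)\to\Br(K)$ is injective \cite[IV.2.6]{milne}.
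\item[(b)] For a Brauer--Severi variety $P$ over a field $F$, the kernel of $\Br(F)\to\Br(F(P))$ is $\langle P\rangle$ (\cite{amitsur}, \cite[Theorem 5.4.1]{gs}). In particular $\Br(F)\to\Br(F(t))$ is injective.
\item[(c)] Over a field $K$ of characteristic zero, smooth projective geometrically integral varieties with equal classes in $M(K)$ are stably birational (\cite{ll}; see \cite[Definition 1]{conics} for fields that are not algebraically closed).
\end{enumerate}
\end{point}

\begin{proof}[Proof of (\ref{main})]
$(i)\Rightarrow(iv)$: Condition (i) passes to the residue fields of $S$, so by (\ref{fibres}) we may take $S$ to be the spectrum of a field. The subgroup $V$ in (i) is then a vector space over $\F_3$ (for surfaces) or $\F_2$ (for conics). For $m=1,\dots,r$ in turn, we shall replace $P_m$ by $Q_m$, after renumbering $Q_m,\dots,Q_r$, without changing the span of the $P_i$ or the piecewise isomorphism class of their product. After $r$ steps this gives (iv).

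Suppose then that $P_i\cong Q_i$ for $i<m$. Put
$$W=\langle P_i: i\ne m\rangle,\qquad T=\prod_{i\neq m}P_i .$$
There is $j\geq m$ with $W+\langle Q_j\rangle=V$. Indeed, if $W=V$ take $j=m$. Otherwise $W$ is a hyperplane containing $Q_1,\dots,Q_{m-1}$, and we take any $Q_j\notin W$. Renumber so that $j=m$. Then
$$W+\langle P_m\rangle=V=W+\langle Q_m\rangle ,$$
so the replacement preserves the span.

Let $t$ be any point of $T$. Each $P_i$ with $i\neq m$ has a $k(t)$-point, so $W$ maps to zero in $\Br(k(t))$. Hence $P_m$ and $Q_m$ generate the same subgroup of $\Br(k(t))$. This subgroup has order at most $3$, so $Q_m=\pm P_m$ there. By (\ref{cremona}), the fibres of $T\times P_m$ and $T\times Q_m$ over $t$ are piecewise isomorphic. By (\ref{fibres}), $T\times P_m$ and $T\times Q_m$ are piecewise isomorphic over $T$, and hence over $S$, as required.\\

\noindent $(iv)\Rightarrow(ii)$: See (\ref{formal}).\\

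\noindent $(iv)\Rightarrow(iii)$ ($S$ reduced): Some dense open subset of $S$ is a disjoint union of integral schemes, and its preimages in $X$ and $Y$ are dense by flatness. So we may assume $S$ integral. Then $X$ and $Y$ are integral, and their generic fibres have the same dimension $e$. Let $X_a$ be the piece containing the generic point of $X$. Its generic fibre has dimension $e$, hence so does that of $Y_a\cong X_a$. Thus $Y_a$ contains the generic point of $Y$. Being dense and locally closed, $X_a$ and $Y_a$ are open.\\

\noindent $(iii)\Rightarrow(i)$ and $(ii)\Rightarrow(i)$ ($S$ regular and connected): Conditions (ii) and (iii) pass to the generic point of $S$, so by (a) we may assume that $S=\Spec K$. If (iii) holds, then $X$ and $Y$ are stably birational. By (c), the same is true if (ii) holds and $K$ has characteristic zero. In both cases the last assertion of (b) gives
$$\ker\bigl(\Br(K)\to\Br(K(X))\bigr)=\ker\bigl(\Br(K)\to\Br(K(Y))\bigr).$$
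Put $K_0=K$ and $K_i=K(P_1\times\dots\times P_i)$. By (b), a class $\alpha\in\Br(K)$ vanishes over $K_i$ if and only if $\alpha-bP_i$ vanishes over $K_{i-1}$ for some integer $b$. Applying this for $i=r,\dots,1$ shows that the first kernel is $\langle P_1,\dots,P_r\rangle$. In the same way the second is $\langle Q_1,\dots,Q_r\rangle$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{amitsur}
Amitsur S. A., Generic splitting fields of central simple algebras,
{\it Ann. of Math. (2)} {\bf 62} (1955), 8--43.

\bibitem{gs}
Gille P., Szamuely T., {\it Central simple algebras and Galois cohomology},
Cambridge University Press, 2006.

\bibitem{hogadi}
Hogadi A., Products of Brauer--Severi surfaces,
{\it Proc. Amer. Math. Soc.} {\bf 137} (2009), 45--50. References are to arXiv:0706.3447.

\bibitem{conics}
Koll\'ar J., Conics in the Grothendieck ring,
{\it Adv. Math.} {\bf 198} (2005), 27--35.

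\bibitem{kollar}
Koll\'ar J., Birational equivalence of Severi--Brauer varieties,
arXiv:2505.24720.

\bibitem{ll}
Larsen M., Lunts V. A., Motivic measures and stable birational geometry,
{\it Mosc. Math. J.} {\bf 3} (2003), 85--95.

\bibitem{milne}
Milne J. S., {\it \'Etale cohomology}, Princeton University Press, 1980.

\bibitem{roquette}
Roquette P., On the Galois cohomology of the projective linear group and its
applications to the construction of generic splitting fields of algebras,
{\it Math. Ann.} {\bf 150} (1963), 411--439.

\bibitem{weinstein}
Weinstein F. V., On birational automorphisms of Severi--Brauer surfaces,
{\it Commun. Math.} {\bf 30} (2022); arXiv:1907.08115.

\end{thebibliography}

\end{document}
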